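\documentclass[11pt,onecolumn]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{{\sf M}}
\newcommand{\HH}{{\sf H}}
\newcommand{\Rips}{{\cal R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Dimension Detection by Local Homology: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dimension of a manifold can be read from its local homology at any point. Dey, Fan and Wang proved that this local homology is recovered exactly from a noisy sample by an inclusion between two pairs of Vietoris-Rips complexes built near one sample point. Their proof reaches the complexes through a series of interleavings of offsets and nerves.

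We give a short proof that uses neither offsets nor nerves. The manifold and the Rips complexes are compared by two explicit maps, a partition of unity and a nearest point projection. One composition of these maps shows that the inclusion has rank at most one in homology. The other shows that it does not kill the fundamental class. The argument covers the whole parameter range of the original theorem, and it relaxes the bound on the sampling error from $1/58$ to $1/11$ of the reach.
\end{abstract}

\section{Introduction}

When data lie near an unknown manifold $\M\subset\reals^d$, one of the first things to ask for is the dimension $m$ of $\M$. Topology offers a way to find it: for any $z\in\M$, the local homology $\HH_i(\M,\M-z)$ is non-zero exactly when $i=m$. Dey, Fan and Wang~\cite{DFW14} showed how to compute these groups from a finite sample that is only required to be close to $\M$ in Hausdorff distance. In this paper we give a simpler proof of their theorem.

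\paragraph{Related work.}
The inference of local homology from samples began with Bendich et al.~\cite{BCEHM07}, and Skraba and Wang~\cite{SW14} approximated its multi-scale versions with Rips complexes. The exact recovery in~\cite{DFW14} takes several steps. A union of balls around the sample is retracted to $\M$ along the star-shaped fibers of Niyogi, Smale and Weinberger~\cite{NSW08}. Preimages of balls under this retraction are interleaved with Euclidean balls. The resulting sets are given good covers, some with non-convex members, and are replaced by nerves through a relative form of the functorial Nerve Lemma of Chazal and Oudot~\cite{CO08}. Finally the nerves are interleaved with Rips complexes. Mileyko~\cite{Mil18} later extended exact recovery to stratified sets, with manifolds as a special case. His interleaving lemma is more economical, but it too passes through offsets, \v{C}ech complexes, the Nerve Lemma and the five lemma.

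Another line of work recovers the global homotopy type from a single Rips complex~\cite{Hau95,Lat01,ALS13,Maj23}, and Oudot and Waas~\cite{OW26} have recently extended it to spaces filtered by a function. Our method is closest to that of Adams and Mirth~\cite{AM19}. They map the Rips thickening of a set of positive reach back to the set by taking a Euclidean mean and projecting it, and they compare compositions by straight-line homotopies. We borrow both ideas and apply them to pairs of complexes on a finite noisy sample.

The remaining ingredients also have precedents. Our map from $\M$ to the complex is the classical one given by a partition of unity. Means and variances are used for sets of positive reach by Adams, M\'emoli, Moy and Wang~\cite{AMMW24}, and the factor $\sqrt2$ in our distance estimate is the one familiar from Jung's theorem and from~\cite{dSG07}. Adams, Frick, Majhi and McBride~\cite{AFMM23} follow the fundamental class through \v{C}ech and Rips complexes to bound Gromov-Hausdorff distances. Our contribution is to combine these tools so that the intermediate spaces of~\cite{DFW14,Mil18} are not needed.

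\paragraph{Our results.}
Let $P$ be an $\eps$-sample of a manifold $\M$ with reach $\rho$. The main theorem of~\cite{DFW14} (Theorem~5.3 there) concerns an inclusion $j_\alpha$ of Rips pairs around a point $p\in P$, determined by a scale $\alpha$ and three radii $\eta_1,\eta_2,r$; see Eqn~(\ref{eq:j}) below. It says that the image of $j_{\alpha*}$ is isomorphic to the local homology of $\M$ whenever
\begin{equation}
\begin{gathered}
0<\eps<\frac{\rho}{58},\qquad
\theta_1:=\frac{\rho+\eps-\sqrt{\rho^2+\eps^2-6\eps\rho}}{2}\le\alpha\le\frac{\rho-13\eps}{22},\\
\eps<\eta_1,\eta_2<\rho,\qquad \eta_1\ge 9\alpha+4\eps,\qquad
\eta_2\ge\eta_1+12\alpha+6\eps,\qquad r\ge\eta_1+\eta_2 .
\end{gathered}
\label{eq:old}
\end{equation}
We prove the same conclusion, for the same complexes, under the weaker conditions
\begin{equation}
0<\eps<\alpha,\qquad 9\alpha+2\eps<\eta_1<\rho,\qquad
\eta_1+\alpha+\eps<\eta_2\le r ;
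\label{eq:new}
\end{equation}
see Theorem~\ref{thm:main}. These can be met as soon as $\eps<\rho/11$.

The geometry in the proof consists of the triangle inequality and one identity for the variance. About the reach we use only that nearby points have a unique nearest point on $\M$. Beyond the basic properties of homology, we quote two textbook facts: the existence of the fundamental class, and Poincar\'e duality. The latter replaces the result, quoted in~\cite{DFW14}, that a small Euclidean ball meets $\M$ in a topological ball. No reconstruction theorem and no lemma of~\cite{DFW14} is used.

\section{Preliminaries and Notations}

\paragraph{Manifold and sample.}
Throughout, $\M\subset\reals^d$ is a compact smooth $m$-manifold without boundary, and $\rho$ is its \emph{reach}, the distance between $\M$ and its medial axis. Thus every point $c$ with $d(c,\M)<\rho$ has a unique nearest point $\pi(c)\in\M$. Uniqueness and the compactness of $\M$ make $\pi$ continuous. The finite set $P\subset\reals^d$ is an \emph{$\eps$-sample} of $\M$: each of $P$ and $\M$ lies within distance $\eps$ of the other. We assume $\eps<\rho$, fix $p\in P$, and put $\bar p=\pi(p)$, so that $|p-\bar p|\le\eps$. We write $B_\beta(z)$ for the closed Euclidean ball of radius $\beta$ about $z$, and $\mathring B_\beta(z)$ for the open one.

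\paragraph{Rips complexes.}
For $Q\subseteq P$, the simplices of the \emph{Rips complex} $\Rips^s(Q)$ are the non-empty subsets of $Q$ of diameter at most $s$. We realize all these complexes in $\reals^P$. A point of $\Rips^s(Q)$ is then a vector $x=(x_q)_{q\in P}$ of non-negative weights with sum $1$ whose support $\supp x=\{q : x_q>0\}$ is a simplex of $\Rips^s(Q)$.

Following~\cite{DFW14}, let $P_{a,r}$ consist of the sample points $q$ for which $B_a(q)$ meets $B_r(p)$, and let $P^\beta_{a,r}$ consist of those among them for which $B_a(q)$ also meets $\reals^d-\mathring B_\beta(p)$. In terms of distances,
\[
P_{a,r}=\{q\in P: |q-p|\le r+a\},\qquad
P^\beta_{a,r}=\{q\in P: \beta-a\le |q-p|\le r+a\}.
\]
The inclusion to be studied is
\begin{equation}
j_\alpha:\bigl(\Rips^{2\alpha}(P_{\alpha,r}),\,\Rips^{2\alpha}(P^{\eta_2}_{\alpha,r})\bigr)
\hookrightarrow
\bigl(\Rips^{6\alpha}(P_{3\alpha,r}),\,\Rips^{6\alpha}(P^{\eta_1}_{3\alpha,r})\bigr).
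\label{eq:j}
\end{equation}

\paragraph{Homology.}
Coefficients are in $\Z_2$, as in~\cite{DFW14}, so no orientability is needed. We identify the simplicial homology of a pair of complexes with the singular homology of its realization, and omit the index from $\HH_i$ when all dimensions are meant. For $z\in\M$, the group $\HH_i(\M,\M-z)$ is $\Z_2$ if $i=m$ and $0$ otherwise. Here are the two facts that we quote.

\begin{proposition}[Fundamental class; Lemma 3.27 in \cite{Hat02}]
There is a class $[\M]\in\HH_m(\M)$ whose image in $\HH_m(\M,\M-z)$ is non-zero for every $z\in\M$.
\label{prop:fund}
\end{proposition}

\begin{proposition}[Poincar\'e duality; VIII.7.2 in \cite{Dold}]
For every compact set $K\subseteq\M$ and every $i$, the group $\HH_i(\M,\M-K)$ is isomorphic to the \v{C}ech cohomology group $\check{\HH}^{m-i}(K)$.
\label{prop:dual}
\end{proposition}

\paragraph{Overview of approach.}
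We must show that $j_{\alpha*}$ has rank one in dimension $m$ and rank zero in all others. Section~\ref{sec:local} computes $\HH(\M,\M-D)$ when $D$ is the part of $\M$ in a ball about $p$. Section~\ref{sec:maps} constructs a map $g$ from $\M$ to the Rips complexes and a map $h$ back. In Section~\ref{sec:rips}, the composition $g\circ h$ factors the inclusion through $\HH(\M,\M-D)$, which bounds its rank from above. The composition $h\circ g$ preserves $[\M]$, which bounds the rank from below.

\section{Local Homology of $\M$}
\label{sec:local}

It is known that a ball of radius less than the reach meets $\M$ in a contractible set, if it meets $\M$ at all; see e.g.~\cite{AL15,RZ17}. We include the short proof.

\begin{proposition}
Let $\eps\le\beta<\rho$ and $D=\M\cap B_\beta(p)$. Then $D$ is contractible, and $\HH_i(\M,\M-D)$ is $\Z_2$ if $i=m$ and $0$ otherwise.
\label{prop:ball}
\end{proposition}

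\begin{proof}
The set $D$ is compact and contains $\bar p$. For $y\in D$ and $t\in[0,1]$, put $y_t=(1-t)y+tp$. Since $|y_t-y|\le\beta<\rho$, the point $\pi(y_t)$ is defined. It is at least as close to $y_t$ as $y$ is, so
\[
|\pi(y_t)-p|\le|\pi(y_t)-y_t|+|y_t-p|\le|y-y_t|+|y_t-p|=|y-p|\le\beta .
\]
Hence $(y,t)\mapsto\pi(y_t)$ contracts $D$ within itself to $\bar p$. \v{C}ech cohomology is homotopy invariant, so $D$ has the \v{C}ech cohomology of a point. Now apply Proposition~\ref{prop:dual}.
\end{proof}

\section{Maps between $\M$ and Rips Complexes}
\label{sec:maps}

\paragraph{From the complex to the manifold.}
For a point $x$ of a Rips complex on $P$, define
\[
\ell(x)=\sum_{q\in P}x_q\,q\in\reals^d
\qquad\mbox{and}\qquad h(x)=\pi(\ell(x)).
\]
The formula for $h$ does not depend on the scale of the complex.

\begin{proposition}
Let $s+\eps<\rho$. Then $h:\Rips^s(P)\to\M$ is defined and continuous, and for every $x\in\Rips^s(P)$ some $q\in\supp x$ satisfies $|q-h(x)|\le s+\eps$.
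\label{prop:h}
\end{proposition}

\begin{proof}
Put $c=\ell(x)$ and $v=\sum_q x_q|q-c|^2$. Since $\sum_q x_q(q-c)=0$, every $z\in\reals^d$ satisfies
\begin{equation}
\sum_q x_q|q-z|^2=|c-z|^2+v .
\label{eq:var}
\end{equation}
Taking $z=q'$ and averaging with the weights $x_{q'}$ gives $2v=\sum_{q,q'}x_qx_{q'}|q-q'|^2\le s^2$. By the definition of $v$, some sample point therefore lies within $s/\sqrt2$ of $c$, and so $d(c,\M)\le s/\sqrt2+\eps<\rho$. This shows that $h$ is defined and continuous. Taking $z=h(x)$ in Eqn~(\ref{eq:var}) now gives
\[
\sum_q x_q|q-h(x)|^2\le\bigl(s/\sqrt2+\eps\bigr)^2+s^2/2\le(s+\eps)^2 .
\]
The left side is an average over $\supp x$, so some $q\in\supp x$ has $|q-h(x)|\le s+\eps$.
\end{proof}

\paragraph{From the manifold to the complex.}
Let $\alpha>\eps$. For $y\in\M$, define the weights
\[
g(y)_q=\frac{\max\{0,\ \alpha-|y-q|\}}{\sum_{q'\in P}\max\{0,\ \alpha-|y-q'|\}},\qquad q\in P.
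\]
The denominator is positive because $d(y,P)\le\eps<\alpha$. We have
\begin{equation}
\supp g(y)=P\cap\mathring B_\alpha(y),
\label{eq:supp}
\end{equation}
a set of diameter less than $2\alpha$. Thus $g$ is a continuous map from $\M$ to $\Rips^{2\alpha}(P)$.

\begin{proposition}
Let $\eps<\alpha$ and $2\alpha+\eps<\rho$.
\begin{itemize}
\item[(i)] The map $h\circ g:\M\to\M$ is homotopic to the identity.
\item[(ii)] For every $x\in\Rips^{2\alpha}(P)$, the set $\supp x\cup\supp g(h(x))$ has diameter at most $6\alpha$.
\end{itemize}
\label{prop:comp}
\end{proposition}

\begin{proof}
(i) By Eqn~(\ref{eq:supp}), the point $\ell(g(y))$ lies in the convex set $\mathring B_\alpha(y)$, on which $\pi$ is defined. So $(y,t)\mapsto\pi\bigl((1-t)y+t\,\ell(g(y))\bigr)$ is the required homotopy.

(ii) Each of the two supports has diameter at most $2\alpha$. By Proposition~\ref{prop:h}, one point of $\supp x$ is within $2\alpha+\eps$ of $h(x)$, so all of them are within $4\alpha+\eps$ of $h(x)$. The points of $\supp g(h(x))$ are within $\alpha$ of $h(x)$. Finally, $5\alpha+\eps<6\alpha$.
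\end{proof}

\section{Interleaving $\M$ and Rips Complexes}
\label{sec:rips}

From now on the parameters satisfy~(\ref{eq:new}). In particular $6\alpha+\eps<\rho$, so Proposition~\ref{prop:h} applies with $s=2\alpha$ and with $s=6\alpha$, and Proposition~\ref{prop:comp} applies as well.

\paragraph{Removing the outer radius.}
We first check that the cut-off at $r$ has no effect on homology. Put $P^\beta_a=\{q\in P:|q-p|\ge\beta-a\}$ and
\[
(R_1,L_1)=\bigl(\Rips^{2\alpha}(P),\Rips^{2\alpha}(P^{\eta_2}_\alpha)\bigr),\qquad
(R_2,L_2)=\bigl(\Rips^{6\alpha}(P),\Rips^{6\alpha}(P^{\eta_1}_{3\alpha})\bigr).
\]
Let $j:(R_1,L_1)\hookrightarrow(R_2,L_2)$ be the inclusion.

\begin{proposition}
$\im(j_{\alpha*})\cong\im(j_*)$ in every dimension.
\label{prop:excise}
\end{proposition}

\begin{proof}
Let $(a,\beta)$ be $(\alpha,\eta_2)$ or $(3\alpha,\eta_1)$; in both cases $\beta\le r$. The relative chain complex of $(\Rips^{2a}(P),\Rips^{2a}(P^\beta_a))$ has as a basis the simplices that have a vertex in $\mathring B_{\beta-a}(p)$. All vertices of such a simplex lie within $\beta+a\le r+a$ of $p$. So exactly the same simplices form the basis for $(\Rips^{2a}(P_{a,r}),\Rips^{2a}(P^\beta_{a,r}))$, and the inclusion of this pair in the first is an isomorphism on relative chains. These two isomorphisms identify $j_{\alpha*}$ with $j_*$, since all four maps are induced by inclusions.
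\end{proof}

\paragraph{Relating the pairs.}
Let $D=\M\cap B_{\eta_1-2\alpha}(p)$. As $\eps<\eta_1-2\alpha<\rho$, Proposition~\ref{prop:ball} applies to $D$.

\begin{claim}
The following are maps of pairs:
\[
(R_1,L_1)\xrightarrow{\ h\ }(\M,\M-D)\xrightarrow{\ g\ }(R_2,L_2)\xrightarrow{\ h\ }(\M,\M-\bar p).
\]
\label{claim:pairs}
\end{claim}

\begin{proof}
If $x\in L_1$, Proposition~\ref{prop:h} with $s=2\alpha$ gives
\[
|h(x)-p|\ge(\eta_2-\alpha)-(2\alpha+\eps)>\eta_1-2\alpha,
\]
so $h(x)\notin D$. If $y\in\M-D$, then by Eqn~(\ref{eq:supp}) every $q\in\supp g(y)$ has $|q-p|>\eta_1-3\alpha$, so $g(y)\in L_2$. If $x\in L_2$, Proposition~\ref{prop:h} with $s=6\alpha$ gives
\[
|h(x)-p|\ge(\eta_1-3\alpha)-(6\alpha+\eps)>\eps\ge|\bar p-p|,
\]
so $h(x)\ne\bar p$.
\end{proof}

\begin{lemma}
The rank of $j_*$ is at most one in dimension $m$, and zero in every other dimension.
\label{lem:upper}
\end{lemma}

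\begin{proof}
For $x\in R_1$ and $t\in[0,1]$, put $F(x,t)=(1-t)x+t\,g(h(x))\in\reals^P$. Its support is contained in $\supp x\cup\supp g(h(x))$, so $F(x,t)\in R_2$ by Proposition~\ref{prop:comp}(ii). If $x\in L_1$, then both $x$ and $g(h(x))$ lie in $L_2$, the latter by Claim~\ref{claim:pairs}. Both supports are then contained in $P^{\eta_1}_{3\alpha}$, so $F(x,t)\in L_2$. Thus $F$ is a homotopy of maps of pairs from $j$ to $g\circ h$. Consequently $j_*$ factors through $\HH(\M,\M-D)$, and Proposition~\ref{prop:ball} gives the bound.
\end{proof}

\begin{lemma}
The map $j_*$ is non-zero in dimension $m$.
\label{lem:lower}
\end{lemma}

\begin{proof}
Consider the composition
\[
(\M,\emptyset)\xrightarrow{\ g\ }(R_1,L_1)\xrightarrow{\ j\ }(R_2,L_2)\xrightarrow{\ h\ }(\M,\M-\bar p),
\]
whose last arrow is a map of pairs by Claim~\ref{claim:pairs}. By Proposition~\ref{prop:comp}(i), it is homotopic to the inclusion $(\M,\emptyset)\hookrightarrow(\M,\M-\bar p)$. The homotopy is one of pairs because the first subspace is empty. Hence $h_*j_*g_*[\M]\neq0$ by Proposition~\ref{prop:fund}.
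\end{proof}

Proposition~\ref{prop:excise} and Lemmas~\ref{lem:upper} and~\ref{lem:lower} show that $\im(j_{\alpha*})$ is $\Z_2$ in dimension $m$ and $0$ in all other dimensions. This proves the main result.

\begin{theorem}
Let $P$ be an $\eps$-sample of a compact smooth manifold $\M\subset\reals^d$ without boundary and with reach $\rho$, and let $p\in P$. Suppose that $0<\eps<\alpha$, $\;9\alpha+2\eps<\eta_1<\rho$, and $\eta_1+\alpha+\eps<\eta_2\le r$. Then, for the inclusion
\[
j_\alpha:\bigl(\Rips^{2\alpha}(P_{\alpha,r}),\,\Rips^{2\alpha}(P^{\eta_2}_{\alpha,r})\bigr)
\hookrightarrow
\bigl(\Rips^{6\alpha}(P_{3\alpha,r}),\,\Rips^{6\alpha}(P^{\eta_1}_{3\alpha,r})\bigr),
\]
we have $\im(j_{\alpha*})\cong\HH(\M,\M-\bar p)$ in every dimension.
\label{thm:main}
\end{theorem}

Theorem~\ref{thm:main} contains the theorem of Dey, Fan and Wang. Indeed, assume~(\ref{eq:old}). Since $\rho^2+\eps^2-6\eps\rho<(\rho-\eps)^2$, we have $\alpha\ge\theta_1>\eps$. Also $9\alpha+2\eps<9\alpha+4\eps\le\eta_1<\rho$, and $\eta_1+\alpha+\eps<\eta_1+12\alpha+6\eps\le\eta_2\le r$. So~(\ref{eq:new}) holds.

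\paragraph{Algorithm.}
The complexes are those of~\cite{DFW14}, so the algorithm given there for the rank of $j_{\alpha*}$ applies unchanged, and its parameters become easier to choose. For any $\alpha$ with $\eps<\alpha<\rho/11$, the values $\eta_1=11\alpha$ and $\eta_2=r=13\alpha$ satisfy~(\ref{eq:new}). The dimension of $\M$ is then the only dimension in which $j_{\alpha*}$ is non-zero, and it is found from the sample points within distance $16\alpha$ of $p$.

\section{Conclusions}

Two explicit maps suffice to show that Rips pairs recover the local homology of a sampled manifold. Because the lower bound on the rank comes from the fundamental class, the proof involves only one ball in $\M$ and needs no upper bound on $\eta_2$.

We have not tried to optimize the constants in~(\ref{eq:new}), and it would be interesting to know the largest ratio $\eps/\rho$ for which a pair of Rips scales detects the dimension. It is also natural to ask for an equally direct argument for manifolds with boundary and for the stratified sets of~\cite{Mil18}, where Propositions~\ref{prop:fund} and~\ref{prop:dual} do not apply as stated.

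\end{document}
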